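\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Building point sets with prescribed size and number of spanned hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For which integers $m$ can $n$ points that span $\R^d$ determine exactly $m$ hyperplanes? Gr\"unbaum raised this question for $d=2$, and Salamon and Erd\H{o}s answered it for large $n$. We answer it for large $n$ in every dimension $d\geq4$: the possible values are the integers $m\geq n$ for which $\binom nd-m$ is a sum of numbers of the form $\binom sd-1$. For $d=3$, we find all possible values apart from a bounded number of the smallest ones. In that dimension, gaps persist up to $(\sqrt{2/3}+o(1))n^{3/2}$. We also show that the last gap among the possible numbers of circles determined by $n$ points in the plane occurs at $(1/\sqrt6+o(1))n^{5/2}$.
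\end{abstract}

\section{Introduction}

Fix integers $n>d\geq2$, and let $P$ be a set of $n$ points in $\R^d$ that lies in no hyperplane. A hyperplane is \emph{spanned} by $P$ if it contains $d$ affinely independent points of $P$. Let $m$ be the number of spanned hyperplanes. Clearly $m\leq\binom nd$, and a theorem of Motzkin \cite{motzkin} gives $m\geq n$.

Which of the integers in between can occur? We call such a set $P$ an \emph{$(n,d,m)$-configuration}, so the task is to decide for which triples a configuration exists. Any finite subset of the real projective space $\PP^d$ can be moved into an affine chart, so we work in $\PP^d$ whenever this is convenient.

For $d=2$, the question is due to Gr\"unbaum. Kelly and Moser \cite{km} had shown that there are gaps just above $n$, and Erd\H{o}s \cite{erdos} proved that these gaps end at a point of order $n^{3/2}$. Salamon and Erd\H{o}s then found all possible values for large $n$. We will use two parts of their answer.

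\begin{theorem}[\cite{se}]\label{plane}
For large $n$, an $(n,2,m)$-configuration exists in each of the following cases.
\begin{enumerate}
\item[(i)] $(1+o(1))n^{3/2}\leq m\leq\binom n2-4$.
\item[(ii)] $k(n-k)-\binom k2+1\leq m\leq k(n-k)+\binom k2-3$ for some $k\geq3$ with $\binom k2\leq n-k$.
\end{enumerate}
\end{theorem}

In higher dimensions, the results that we know of concern lower bounds and orders of magnitude. Purdy \cite{purdy} compared the numbers of planes and lines, and Purdy and Smith \cite{ps} extended the Kelly--Moser bound to planes when no three points are collinear. Do \cite{do} and Lund \cite{lund} extended Beck's theorem \cite{beck} to hyperplanes. The analogous question for the regions of an arrangement was studied by Martinov \cite{martinov} and Shnurnikov \cite{shn}.

Some values near $\binom nd$ are impossible for an arithmetic reason.

\begin{definition}
Let $S_d$ be the set of all finite sums, including the empty sum, of the numbers $\binom sd-1$ with $s>d$.
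\end{definition}

No prime $p$ divides all these numbers, because $p$ divides $\binom sd$ when $s>d$ is a power of $p$. Hence there is a positive integer $F_d$ such that $S_d$ contains every integer $x\geq F_d$. For instance, $S_2$ omits only $1$ and $3$. The semigroup $S_3$ is generated by $3$ and $19$, and it omits $18$ positive integers, the largest being $35$.

\begin{proposition}\label{top}
If an $(n,d,m)$-configuration exists and $n\geq F_d+d$, then $\binom nd-m\in S_d$.
\end{proposition}

\begin{proof}
If every $d$ points of $P$ are independent, then $\binom nd-m=\sum_H\big(\binom{|H\cap P|}{d}-1\big)$, where $H$ runs over the spanned hyperplanes. Otherwise, let $T$ be a dependent $d$-subset. For each $p\in P\setminus T$, the $d$ sets obtained from $T$ by replacing one point with $p$ together span at most one hyperplane. Thus $\binom nd-m\geq(d-1)(n-d)\geq F_d$.
\end{proof}

There is also a simple way to raise the dimension.

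\begin{lemma}\label{cone}
If an $(n-1,d-1,m-1)$-configuration exists, then so does an $(n,d,m)$-configuration.
\end{lemma}

\begin{proof}
Put the given configuration in a hyperplane $\Pi$ and add a point $y\notin\Pi$. The spanned hyperplanes are $\Pi$ and the joins of $y$ with the $m-1$ old hyperplanes.
\end{proof}

We prove three theorems. The first says that from dimension $4$ onwards, the restrictions above are the only ones.

\begin{theorem}\label{high}
For each $d\geq4$ and all sufficiently large $n$, an $(n,d,m)$-configuration exists if and only if $m\geq n$ and $\binom nd-m\in S_d$.
\end{theorem}

Dimension $3$ is more delicate, because the small values fall into separate bands. For a positive integer $\sigma$, let $k_\sigma$ be the least integer with $\binom{k_\sigma}2\geq\sigma$, and let $e_\sigma=\binom{k_\sigma}2-\sigma$. Define
$$\alpha_\sigma=\sigma(n-\sigma-1)-\tbinom\sigma2+2,\qquad \beta_\sigma=\sigma(n-k_\sigma)+\tbinom{k_\sigma}3+k_\sigma-e_\sigma,$$
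$$E_\sigma=\begin{cases}\{1,2,\dots,35\}\setminus S_3&\text{if }e_\sigma\leq5,\\ \{2,5,8,11,14,17\}&\text{if }6\leq e_\sigma\leq11,\\ \emptyset&\text{if }e_\sigma\geq12.\end{cases}$$

\begin{theorem}\label{three}
There are an integer $\sigma_0$ and a finite set $\mathcal F$ of pairs of integers such that the following holds for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] If $m\geq n^{3/2}$, then an $(n,3,m)$-configuration exists if and only if $\binom n3-m\in S_3$.
\item[(ii)] If $\sigma_0n\leq m<n^{3/2}$, then one exists if and only if $\alpha_\sigma\leq m\leq\beta_\sigma$ and $\beta_\sigma-m\notin E_\sigma$ for some integer $\sigma$ with $\sigma_0\leq\sigma\leq1.2\sqrt n$.
\item[(iii)] If $m<\sigma_0n$, then one exists if and only if $m=\sigma n-c$ for some $(\sigma,c)\in\mathcal F$.
\end{enumerate}
\end{theorem}

We do not compute $\mathcal F$, so a bounded number of values remain unlisted. Since $\alpha_\sigma=\sigma n-\frac32\sigma^2+O(\sigma)$ and $\beta_\sigma=\sigma n-O(\sigma^{3/2})$, the bands begin to overlap when $\frac32\sigma^2\sim n$. Hence the last gap, other than the $18$ missing values near $\binom n3$, is at $(\sqrt{2/3}+o(1))n^{3/2}$.

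The third theorem concerns the circles \emph{determined} by a planar set, meaning those that contain at least three of its points. Earlier work \cite{elliott,ps} studies the minimum number of such circles; see also \cite{wang}.

\begin{theorem}\label{circles}
Fix a small $\varepsilon>0$ and let $n$ be sufficiently large. Every integer between $(1/\sqrt6+\varepsilon)n^{5/2}$ and $\binom n3$ is the number of circles determined by some $n$ points in the plane. Some integer between $(1/\sqrt6-\varepsilon)n^{5/2}$ and $n^{5/2}/\sqrt6$ is not.
\end{theorem}

Our starting point is the method of Fan and Wong \cite{fw} for Welsh's problem on the number of bases of a matroid. They put disjoint groups of vectors on generic hyperplanes, so that each group independently lowers the count by a binomial coefficient. They then choose the group sizes greedily and cover the range by overlapping intervals. In their problem, a small example can be padded with zeros without changing the count. Here every new point creates hyperplanes, so we need further constructions for the lower range, as well as proofs that the remaining gaps are real. In dimension $3$, we also borrow from \cite{erdos,se} the device of adjusting the count by moving points along a rich line. We are not aware of an earlier determination of the possible values in any dimension $d\geq3$.

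\section{Existence of $(n,d,m)$-configurations with large $m$}\label{seclarge}

In this section, $d$ is fixed and implied constants may depend on it. The first lemma and the first proposition adapt \cite[Section~3]{fw} to our count. For $x\in S_d$, let $\mu_d(x)$ be the least value of $s_1+\dots+s_l$ over all representations $x=\sum_i\big(\binom{s_i}d-1\big)$ with $s_i>d$.

\begin{lemma}\label{greedy}
We have $\mu_d(x)\leq(d!\,x)^{1/d}+O(x^{(d-1)/d^2})$. In particular, for fixed $\delta>0$ and large $n$, every $x\in S_d$ with $x\leq(1-\delta)\binom nd$ satisfies $\mu_d(x)<n$.
\end{lemma}

\begin{proof}
For large $x$, take the largest $s$ with $\binom sd-1\leq x-F_d$. Then $d<s\leq(d!\,x)^{1/d}+d$. The remainder $x'=x-\binom sd+1$ satisfies $F_d\leq x'<F_d+\binom s{d-1}$, so $x'\in S_d$ and $x'=O(x^{(d-1)/d})$. Moreover,
$$\mu_d(x)\leq(d!\,x)^{1/d}+d+\mu_d(x').$$
Since $x'\leq x/2$, iteration gives $\mu_d(x)=O(x^{1/d})$. Applying this bound to $x'$ in the displayed inequality proves the lemma.
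\end{proof}

We build configurations one point at a time. A new point is placed \emph{freely} on a flat $K$ of positive dimension if it lies on $K$ and avoids every flat that is spanned by earlier points and does not contain $K$. This is always possible, since $K$ is not a finite union of proper subflats. The point can also avoid finitely many other prescribed flats not containing $K$.

\begin{proposition}\label{blocks}
Let $n>d\geq2$, and let $s_1,\dots,s_l>d$ have sum less than $n$. There is a set of $n$ points spanning $\PP^d$, partitioned into $B_0\neq\emptyset$ and blocks $B_1,\dots,B_l$ of sizes $s_1,\dots,s_l$, whose minimal dependent subsets of size at most $d+1$ are exactly the $(d+1)$-subsets of the blocks.

Consequently, for large $n$, an $(n,d,m)$-configuration exists whenever $m\geq\frac12\binom nd$ and $\binom nd-m\in S_d$.
\end{proposition}

\begin{proof}
Choose distinct hyperplanes $H_1,\dots,H_l$. Place the points of $B_i$ freely on $H_i$ and off the other $H_j$. Then place the points of $B_0$ freely on $\PP^d$ and off every $H_j$.

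Let $T$ be a minimal dependent set with $|T|\leq d+1$, and let $p$ be its last point. Then $p$ lies on the proper flat spanned by $T\setminus\{p\}$. So $p\in B_i$ for some $i\geq1$, and this flat is $H_i$. Hence $T$ consists of $d+1$ points of $B_i$, as required.

The set therefore spans $\binom nd-\sum_i\big(\binom{s_i}d-1\big)$ hyperplanes, and the last assertion follows from Lemma~\ref{greedy}.
\end{proof}

To reach smaller values, we carry out the same construction inside a hyperplane and then add $k$ points outside it. Write
$$U_k=1+\tbinom nd-\tbinom{n-k}d,\qquad\text{so that}\qquad U_k-U_{k-1}=\tbinom{n-k}{d-1}.$$

\begin{proposition}\label{twolevel}
Let $d\geq3$, $n\geq2d$ and $0\leq a<k\leq n/2$. If $x\in S_{d-1}$ and $\mu_{d-1}(x)<n-k$, then an $(n,d,U_k-kx-da)$-configuration exists.
\end{proposition}

\begin{proof}
Inside a hyperplane $\Pi$, take a set $P_1$ of $n-k$ points from Proposition~\ref{blocks}, with blocks $B_i$ satisfying $\sum_i\big(\binom{|B_i|}{d-1}-1\big)=x$. Choose distinct $(d-1)$-subsets $D_1,\dots,D_a$ of $P_1$ that meet $B_0$. There are at least $n-k-1\geq a$ such subsets. Each spans a hyperplane of $\Pi$ that contains no other point of $P_1$.

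Choose $y_0\notin\Pi$, and let $K_t$ be the hyperplane spanned by $y_0$ and $D_t$. Place $y_t$ freely on $K_t$ for $1\leq t\leq a$, and place $y_{a+1},\dots,y_{k-1}$ freely on $\PP^d$. Keep each of these points off $\Pi$ and off the hyperplanes $K_u$ to which it was not assigned. Looking at the last point as before, we see that a minimal dependent set of size at most $d+1$ that is not contained in $\Pi$ must be some $D_t\cup\{y_0,y_t\}$.

Thus each of the $\binom nd-\binom{n-k}d$ subsets of size $d$ not contained in $\Pi$ spans a hyperplane. If such a hyperplane contains an additional point, then these $d+1$ points contain a minimal dependent set. This set is either some $D_t\cup\{y_0,y_t\}$ or a $d$-subset of some block $B_i$.

In the first case, the hyperplane is $K_t$, which is spanned by $d+1$ of our subsets. In the second case, it is the join of $B_i$ with a point $y_u$. It contains no second point outside $\Pi$, since no $D_t$ lies in $B_i$. So it is spanned by $\binom{|B_i|}{d-1}$ of our subsets. Removing these repetitions and counting $\Pi$ itself gives $U_k-kx-da$.
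\end{proof}

\begin{example}
To build a $(12,3,151)$-configuration, take $k=4$, so that $U_4=165$ and $165-151=4\cdot2+3\cdot2$. Start with eight coplanar points having one collinear triple, which gives $x=2$. Then add four points off the plane, creating $a=2$ coplanar quadruples of the form $D_t\cup\{y_0,y_t\}$.
\end{example}

\begin{theorem}\label{large}
Let $d\geq3$ and let $n$ be sufficiently large. An $(n,d,m)$-configuration exists whenever $m\geq\frac12\binom{n-1}{d-1}$ and $\binom nd-m\in S_d$.
\end{theorem}

\begin{proof}
Put $\delta=1/(2d+2)$, $F=F_{d-1}$ and $u_k=\binom{n-k}{d-1}$. For $1\leq k\leq n/2$ with $k\equiv1\pmod d$, let
$$I_k=\big[U_k-(1-\delta)ku_k,\ U_k-k(F+d)\big].$$
Given an integer $m\in I_k$, choose $0\leq a<k$ with $da\equiv U_k-m\pmod k$. Then $x=(U_k-m-da)/k$ lies between $F$ and $(1-\delta)u_k$. By Lemma~\ref{greedy} and Proposition~\ref{twolevel}, the value $m$ is attained.

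For $k+d\leq n/2$, we have $U_{k+d}-U_k=(d+o(1))u_{k+d}$ and $(1-\delta)(k+d)\geq d+k/2$. So the left endpoint of $I_{k+d}$ is at most $U_k-(k/2-o(1))u_{k+d}$, which is less than the right endpoint of $I_k$. The intervals therefore cover all integers from $1+\delta u_1$ to $(1-2^{-d}+o(1))\binom nd$. Proposition~\ref{blocks} supplies the rest.
\end{proof}

\section{Existence of $(n,d,m)$-configurations in dimension at least $4$}\label{sechigh}

In dimension $4$, there is room for a line and a plane that do not meet. This is enough to fill every gap above $n$.

\begin{lemma}\label{sum}
For large $n$, an $(n,4,m)$-configuration exists whenever $n\leq m\leq\binom{n-2}2-2$.
\end{lemma}

\begin{proof}
Put an $(N,2,\ell)$-configuration in a plane of $\PP^4$, and put $n-N\geq2$ points on a line disjoint from that plane. A spanned hyperplane is either the join of the plane with one of these $n-N$ points, or the join of the line with one of the $\ell$ spanned lines. Hence $m=n+(\ell-N)$. It remains to realize each $e$ with $0\leq e\leq\binom{n-2}2-n-2$ as $\ell-N$, where $N\leq n-2$.

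Take two lines in the plane, their common point, $e+1$ further points on the first, and two further points on the second. This gives $N=e+4$ and $\ell=2e+4$, which settles all $e\leq n-6$. Next, for $N$ above an absolute constant, Proposition~\ref{blocks} gives every $\ell$ between $\frac12\binom N2$ and $\binom N2-4$. The resulting intervals of values of $\ell-N$ overlap for consecutive $N$. They cover every $e$ from an absolute constant up to $\binom{n-2}2-n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
The conditions are necessary by Motzkin's theorem and Proposition~\ref{top}. By Theorem~\ref{large}, it suffices to attain every $m$ with $n\leq m\leq\frac12\binom{n-1}{d-1}$.

Let $d=4$. Lemma~\ref{sum} handles $m\leq\binom{n-2}2-2$. Theorem~\ref{large} in dimension $3$, followed by Lemma~\ref{cone}, handles $\frac12\binom{n-2}2+1\leq m\leq\binom{n-1}3-35$. For $d\geq5$, induction and Lemma~\ref{cone} give every $m$ with $n\leq m\leq\binom{n-1}{d-1}-F_{d-1}$.
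\end{proof}

\section{Existence of $(n,d,m)$-configurations in dimension $3$}

We use three known results. The last two involve an absolute constant $\gamma>0$.
\begin{itemize}
\item (de Bruijn and Erd\H{o}s \cite{dbe}) If a family of proper subsets of a $k$-set, $k\geq3$, covers each pair exactly once, then it has at least $k$ members.
\item (Beck \cite{beck}) If at most $N-x$ of $N$ points are collinear, then the points span at least $\gamma xN$ lines. By generic projection, this holds in any dimension.
\item (Purdy \cite{purdy}) If a finite set in $\R^3$ spans $t$ lines and lies neither in a plane nor on two skew lines, then it spans at least $\gamma t$ planes.
\end{itemize}

The last two results will show that a set with few planes has almost all its points on a line, so we begin with this situation. Let $L$ be a line in $\PP^3$. Let $Q$ be a set of $k$ points off $L$ that is neither collinear nor contained in a plane through $L$. The planes through $L$ divide $Q$ into $r\geq2$ \emph{classes}, of sizes $a_1,\dots,a_r$.

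A line spanned by $Q$ is \emph{skew} if it misses $L$. Equivalently, it joins points of different classes, and then it meets each class at most once. Let $\sigma$ be the number of skew lines. Let $\cN$ be the set of planes that are spanned by $Q$ and do not contain $L$, and let $\nu=|\cN|$. Each $\pi\in\cN$ contains two skew lines through a common point of $Q$. In particular, $\sigma\geq2$.

Let $s(\pi)$ be the number of skew lines in a plane $\pi$. Define the \emph{weight} of a point $x\in L$, and a number $c_0$, by
$$w(x)=\sum_{\pi\in\cN,\ x\in\pi}s(\pi),\qquad c_0=\sigma k-r-\nu.$$
Only finitely many points have nonzero weight.

\begin{lemma}\label{count}
Let $X$ be a set of $n-k\geq2$ points of $L$. Then $Q\cup X$ is an $(n,3,m)$-configuration with $m=\sigma n-c$, where
$$c=c_0+\sum_{x\in X}w(x).$$
Moreover, $m\geq2+\sigma'(n-k)-\binom{\sigma'}2$ for every integer $\sigma'$ with $0\leq\sigma'\leq\sigma$.
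\end{lemma}

\begin{proof}
Exactly $r$ spanned planes contain $L$. Any other plane $\pi$ meets $L$ in one point $x$. If $x\notin X$, then $\pi$ is spanned if and only if $\pi\in\cN$. If $x\in X$, then $\pi$ is spanned if and only if it contains a skew line. In that case it arises from exactly $s(\pi)$ of the $\sigma(n-k)$ pairs formed by a skew line and a point of $X$, and $s(\pi)=1$ unless $\pi\in\cN$. Adding these contributions gives $m=r+\sigma(n-k)+\nu-\sum_{x\in X}w(x)$.

For the inequality, count only the pairs that use $\sigma'$ chosen skew lines. Two lines lie in at most one common plane, so there are at most $\binom{\sigma'}2$ repetitions.
\end{proof}

\begin{lemma}\label{ksmall}
If $k$ exceeds an absolute constant, then $k\leq\sigma+1$.
\end{lemma}

\begin{proof}
The skew lines and the classes of size at least $2$ cover each pair of $Q$ exactly once. If there is at most one such class, then we are done by the de Bruijn--Erd\H{o}s theorem.

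Otherwise, let $a\geq b\geq2$ be the two largest class sizes, so that $\sigma\geq ab$. Suppose that $\sigma<k$. Then $a<k/2$ and $b<\sqrt k$. Deleting a largest class leaves more than $k/2$ points, and they span at most $\sigma+kb/2=O(k^{3/2})$ lines. By Beck's theorem, all but $O(\sqrt k)$ of them lie on a line $\ell$. This line is skew and contains $t\geq0.4k$ points of $Q$.

Each of the two largest classes has a point off $\ell$. Every point of $Q$ off $\ell$ is joined to $\ell\cap Q$ by at least $t-1$ skew lines, and two such points share at most one of these lines. If $t=k-2$, then $\sigma\geq2(k-3)-1$. If $t\leq k-3$, then $\sigma\geq3(t-1)-3$. Both contradict $\sigma<k$ for large $k$.
\end{proof}

For a given $\sigma$, we write $k_0=k_\sigma$ and $e=e_\sigma$. Note that $k\geq k_0$ and $0\leq e\leq k_0-2$. We also put
$$\varphi(k)=\sigma(k-1)+\tbinom k2-\tbinom k3-k,\qquad\text{so that}\qquad\beta_\sigma=\sigma n-\varphi(k_0).$$

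\begin{proposition}\label{necessary}
In Lemma~\ref{count}, we always have $m\leq\sigma n$. If $\sigma$ exceeds an absolute constant, then $\alpha_\sigma\leq m\leq\beta_\sigma$ and $\beta_\sigma-m\notin E_\sigma$.
\end{proposition}

\begin{proof}
For large $\sigma$, Lemma~\ref{ksmall} gives $k\leq\sigma+1$, so Lemma~\ref{count} gives $m\geq\alpha_\sigma$.

Call a skew line together with a point of $Q$ off it a \emph{flag}. There are at most $\sigma(k-2)$ flags, and each spans a plane of $\cN$. A plane of $\cN$ with $t$ points of $Q$ contains at least $t-1\geq2$ flags, coming from two skew lines through a common point of $Q$. Hence $2\nu\leq\sigma(k-2)$, which gives $c_0\geq0$ and $m\leq\sigma n$.

Such a plane contains at least three flags unless it has exactly three points of $Q$, two of them in one class. If $\nu'$ counts these exceptional planes, then
\begin{equation}\label{flags}
3\nu\leq\sigma(k-2)+\nu'.
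\end{equation}

\noindent\textit{Claim 1.} If $k\geq k_0+2$, then $c_0\geq\varphi(k_0)+k_0/3-O(1)$.

\begin{proof}[Proof of Claim 1]
Form a graph on $Q$ by choosing one pair of points from each skew line, and let $d_q$ be the degree of $q$. Each exceptional plane gives a triple that spans exactly two edges. As in Goodman \cite{goodman}, the number of triples spanning one or two edges is $\frac12\sum_qd_q(k-1-d_q)$. By convexity, $\nu'\leq\sigma(k-1)-2\sigma^2/k$. Using \eqref{flags} and $r\leq k$, we obtain
$$c_0\geq\psi(k):=\sigma-k+\frac{\sigma k}3+\frac{2\sigma^2}{3k}.$$
Substituting $\sigma=\binom{k_0}2-e$ gives
$$\varphi(k_0)-\psi(k_0)=\frac{4e}3-\frac{2e^2}{3k_0}\leq\frac{2k_0}3.$$
Since $2\sigma\leq k_0(k_0-1)$, we also have
$$\psi(k_0+2)-\psi(k_0)=\frac{2\sigma}3\Big(1-\frac{2\sigma}{k_0(k_0+2)}\Big)-2\geq\frac{2\sigma}{k_0+2}-2=k_0-O(1).$$
The claim follows because $\psi$ is convex.
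\end{proof}

Let $z=\binom k2-\sigma-\sum_i\binom{a_i}2$. This is a nonnegative integer, and it vanishes exactly when every skew line has only two points of $Q$. Substitute $\nu'\leq\sum_i\binom{a_i}2(k-a_i)$ into \eqref{flags} to get $\nu\leq\binom k3-\sum_i\binom{a_i}3-\frac{(k-2)z}3$. Since $r=k-\sum_i(a_i-1)$ and $\binom a3+a-1=\binom a2+\binom{a-1}3$, it follows that
\begin{equation}\label{second}
c_0\geq\varphi(k)+\sum_i\tbinom{a_i-1}3+\frac{(k-5)z}3.
\end{equation}
Now $\varphi(k_0+1)-\varphi(k_0)=k_0-1-e>0$. Together with Claim 1, this proves $m\leq\beta_\sigma$ for large $\sigma$.
\medskip

\noindent\textit{Claim 2.} If $\sigma$ is large, $e\leq11$ and $c\leq\varphi(k_0)+35$, then $c-\varphi(k_0)\notin E_\sigma$.

\begin{proof}[Proof of Claim 2]
The estimates above force $k=k_0$ and $z=0$. Thus $\sum_i\binom{a_i}2=e$, and every $a_i\leq5$.

Suppose that three points of a class are collinear. Then each point outside the class gives three triples spanning the same plane. So $\nu\leq\binom k3-\sum_i\binom{a_i}3-2(k-5)$, and $c$ is too large. Next, suppose that some $x\in X$ is collinear with two points $q,q'$ of a class. Then each point $y$ outside the class gives a different skew line $qy$ in a plane of $\cN$ through $x$. So $w(x)\geq k-5$, and again $c$ is too large.

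Hence no three points of $Q$ are collinear, and a plane of $\cN$ with $t$ points of $Q$ accounts for $\binom t3$ of the $\binom k3-\sum_i\binom{a_i}3$ triples that do not lie in a class. If the plane meets $X$, then all its $\binom t2$ lines are skew. Therefore $c-\varphi(k_0)-\sum_i\binom{a_i-1}3$ is a sum of terms $\binom t3-1$ and $\binom t3-1+\binom t2=\binom{t+1}3-1$, so it belongs to $S_3$.

Finally, $\sum_i\binom{a_i-1}3$ equals $0$ if $e\leq5$, and it lies in $\{0,1,4\}$ if $e\leq11$. The elements of $S_3$ below $19$ are multiples of $3$, so the claim follows.
\end{proof}

Since $\beta_\sigma-m=c-\varphi(k_0)$, the proof is complete.
\end{proof}

We now show that all the remaining values in a band occur. Call a triple \emph{mixed} if its points belong to three different classes.

\begin{lemma}\label{generic}
For any class sizes $a_1,\dots,a_r$, we can choose $Q$ with the following properties.
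\begin{enumerate}
\item[(i)] No three points are collinear, and four points are coplanar only if they belong to one class.
\item[(ii)] The planes of the mixed triples, and the lines through two points of one class, meet $L$ in pairwise distinct points.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r$ planes $\Pi_i$ through $L$. Place each new point $q$ freely on the appropriate $\Pi_i$ and off $L$. This preserves (i).

Each new point of $L$ arising in (ii) is the projection of $q$ from a center in $\Pi_i\setminus L$. The center is either an earlier point of the class of $q$, or the intersection of $\Pi_i$ with a line joining points of two other classes. These centers are distinct by (i). So (ii) is preserved if $q$ avoids the finitely many lines that join a center to another center or to a point of $L$ already used.
\end{proof}

For such a set $Q$, we have $\sigma=\binom k2-\sum_i\binom{a_i}2$ and $c_0=\varphi(k)+\sum_i\binom{a_i-1}3$. A mixed triple gives a point of weight $3$, and a pair in the $i$th class gives a point of weight $2(k-a_i)$. Counting flags shows that the total weight is $\sigma(k-2)$ and that $\sigma(k-2)/3\leq\nu\leq\sigma(k-2)/2$.

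\begin{proposition}\label{sufficient}
Suppose that $\sigma$ exceeds an absolute constant and $\sigma\leq1.2\sqrt n$. If $\alpha_\sigma\leq m\leq\beta_\sigma$ and $\beta_\sigma-m\notin E_\sigma$, then an $(n,3,m)$-configuration exists.
\end{proposition}

\begin{proof}
We must attain $c=\sigma n-m$. All asymptotic estimates here are as $\sigma\to\infty$. In the next two claims, we construct $Q$ and select at most $\sigma^2/8+O(\sigma^{3/2})<n-k$ points of positive weight. We then complete $X$ with points of weight $0$.
\medskip

\noindent\textit{Claim 1.} Every $c$ with $\varphi(k_0)\leq c\leq1.6\,\sigma k_0$ and $c-\varphi(k_0)\notin E_\sigma$ is attained.

\begin{proof}[Proof of Claim 1]
Let $f\in\{0,1,2\}$ satisfy $6f\leq e$, and write $e-6f=3t+p$ with $0\leq p\leq2$. Take $f$ classes of size $4$, $t$ classes of size $3$, and $p$ classes of size $2$. These use at most $e+2\leq k_0$ points. Add singleton classes to reach $k=k_0$, and apply Lemma~\ref{generic}. We obtain $\sigma$ skew lines and
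$$c=\varphi(k_0)+f+3u\qquad\text{for any }0\leq u\leq\tbinom{k_0}3-O(k_0^2).$$

If $e\leq11$, then we can also add $19$ or $38$ to $c$, as follows. Withhold six or twelve of the singleton classes, and mark the points of weight $3$ of the remaining set. Place each group of six freely on a new plane that contains no earlier or marked point, treating the marked points as earlier points. The new points form singleton classes, and the marked points keep their weights. Each group accounts for $20$ triples with a single plane, so it raises $c_0$ by $19$.

The resulting offsets give every nonnegative integer outside $E_\sigma$ up to $\frac12k_0^3-O(k_0^2)$. Since $\varphi(k_0)\sim\frac13k_0^3$ and $\sigma k_0\sim\frac12k_0^3$, the claim follows.
\end{proof}

Now let $j$ be a power of $2$ with $2\leq j\leq k_0/2$. Write $\sigma=j\kappa+\binom j2-e'$ with $0\leq e'<j$, and put $k^{(j)}=\kappa+j$. For large $\sigma$, we have $\kappa\geq k_0/2\geq j$ and
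\begin{equation}\label{kj}
\frac\sigma j+\frac j2+\frac12\leq k^{(j)}<\frac\sigma j+\frac j2+\frac32.
\end{equation}

\noindent\textit{Claim 2.} Every $c$ with $0.7\,\sigma k^{(j)}\leq c\leq1.45\,\sigma k^{(j)}$ is attained.

\begin{proof}[Proof of Claim 2]
Let $k=k^{(j)}$. Take one class of size $\kappa$, and split $j$ further points into classes of size at most $3$ that contain $e'$ pairs in total. To do so, write $e'=3t+p$ with $0\leq p\leq2$, and use $t$ triples and $p$ pairs. This needs $e'+p$ points, which is at most $j$ because $3\nmid j$.

Suppose first that $(j,e')\neq(2,1)$, and apply Lemma~\ref{generic}. There are $B=\binom\kappa2$ points of weight $2j$ and $R$ points of weight $3$, where $2j\leq R\leq j\sigma$. Their total weight is
$$W=2jB+3R\geq\sigma(k-2)-2e'k=(1-o(1))\sigma k.$$
Let $v$ be an integer with $6j\leq v\leq W-6j$. The conditions $0\leq b\leq B$ and $0\leq v-2jb\leq3R$ hold for three consecutive integers $b$. For one of them, $v-2jb$ is divisible by $3$. So some selection of these points has total weight $v$. The bounds on $\nu$ give $(\frac12-o(1))\sigma k\leq c_0\leq(\frac23+o(1))\sigma k$, which proves the claim in this case.

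If $(j,e')=(2,1)$, then $\sigma=2\kappa$, and the two extra points span a line that meets $L$ in a point $x$. Given $a\in\{0,1,2,3\}$, choose the large class with no three points collinear, so that exactly $a$ of its lines pass through $x$ and the others meet $L$ in distinct points. This can be done one point at a time, as in Lemma~\ref{generic}. Then $\nu=2\binom\kappa2+\kappa-3a$, and at least $\binom\kappa2-3$ points have weight $4$. By varying $a$, we reach every residue modulo $4$. Thus we obtain every $c$ from $\frac14\sigma^2+O(\sigma)$ to $\frac34\sigma^2-O(\sigma)$, which suffices since $k=\sigma/2+2$.
\end{proof}

By \eqref{kj}, we have $k^{(j/2)}\leq2k^{(j)}$ for $j\geq4$, so the intervals in Claim 2 leave no gaps. The largest $j$ exceeds $k_0/4$ and satisfies $0.7k^{(j)}\leq1.6k_0$. The smallest is $j=2$. Hence the two claims handle all $c\leq0.72\,\sigma^2$.

Finally, apply Theorem~\ref{plane}(ii) with $n-1$ points and $k=\sigma$, followed by Lemma~\ref{cone}. This gives every $m$ from $\alpha_\sigma$ to $\sigma n-\frac12\sigma^2-O(\sigma)$, which covers the rest.
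\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Let $\sigma_0$ be large enough for Propositions~\ref{necessary} and~\ref{sufficient}. If $0.85\sqrt n\leq\sigma\leq1.2\sqrt n$, then $\alpha_{\sigma+1}\leq\beta_\sigma-36$. So Proposition~\ref{sufficient} gives every $m$ between $n^{3/2}$ and $1.1n^{3/2}$. Theorem~\ref{plane}(i) and Lemma~\ref{cone} continue this range up to $\binom{n-1}2-3$. Theorem~\ref{large} and Proposition~\ref{top} then prove (i).

Let $P$ be an $(n,3,m)$-configuration with $m<n^{3/2}$. If $P$ lies on two skew lines, then $m=n$, and every such set has this value. Otherwise, the theorems of Beck and Purdy give a line $L$ such that $Q=P\setminus L$ has $k=O(\sqrt n)$ points. The set $Q$ satisfies our standing assumptions. We have $\sigma<1.1\sqrt n$, since otherwise Lemma~\ref{count} with $\sig'=\lfloor1.1\sqrt n\rfloor$ would give $m>n^{3/2}$. If $m\geq\sigma_0n$, then $\sigma\geq\sigma_0$ because $m\leq\sigma n$. So (ii) follows from Propositions~\ref{necessary} and~\ref{sufficient}.

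If $m<\sigma_0n$, then $\sigma\leq\sigma_0$, since otherwise $m\geq\alpha_\sigma\geq\alpha_{\sigma_0+1}>\sigma_0n$. Let $\mathcal F$ consist of $(1,0)$ and all pairs $(\sigma,c)$ with $\sigma\leq\sigma_0$ that arise in Lemma~\ref{count}. Lemma~\ref{ksmall} bounds $k$, and hence $c$, so $\mathcal F$ is finite. Each pair is realized for all large $n$ by adding points of weight $0$. This proves (iii).
\end{proof}

\section{Existence of point sets with a prescribed number of circles}

Stereographic projection turns a planar set into a set on the sphere. The circles it determines correspond to the spanned planes that miss the pole. Conversely, a set on the sphere that spans $m$ planes gives a planar set with $m$ circles, if we choose the pole off these planes. No three points of the sphere are collinear, so
\begin{equation}\label{sphere}
m=\tbinom n3-\sum_\pi\Big(\tbinom{|\pi\cap P|}3-1\Big),
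\end{equation}
where $\pi$ runs over the spanned planes. We use $U_k$ with $d=3$.

The construction of Proposition~\ref{blocks} also works on the sphere. For each block, choose a circle that misses all earlier points, and place the points of the block on it off all other spanned planes. Thus, for any $x\in S_3$, adding $\mu_3(x)$ or more points to a given set can increase the sum in \eqref{sphere} by exactly $x$. We combine this with two aligned regular polygons, which are familiar from the study of ordinary circles \cite{lin}.

\begin{proposition}\label{circexist}
Fix a small $\varepsilon>0$, and let $(\sqrt{2/3}+\varepsilon)\sqrt n\leq k\leq n/2$. For large $n$, every integer from $U_{k-1}-\varepsilon n^2/4$ to $U_k-O(n^{3/2})$ is the number of planes spanned by some $n$ points on the sphere.
\end{proposition}

\begin{proof}
Let $N=n-k$ and $K=\min\{k-\lceil n^{2/5}\rceil,\lceil2\sqrt n\rceil\}$. On each of two circles of latitude $\Gamma$ and $\Gamma'$, consider the $N$ points with longitudes $2\pi i/N$. Choose $K$ of those on $\Gamma'$ and the first $u$ of those on $\Gamma$. Let $g(u)$ be the number of coplanar quadruples with two chosen points on each circle.

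Then $g(0)=0$ and $0\leq g(u+1)-g(u)\leq\binom K2$. Two chords are parallel when their index sums agree modulo $N$, so $g(N)\geq\binom K2\frac{N-2}2$. Since $K^2\geq(\frac23+\varepsilon)n$ and $n/2\leq N\leq n$, this gives $3g(N)\geq\binom N2+\varepsilon n^2/4$.

Add $N-u$ points of $\Gamma$, each off all other spanned planes. Use the remaining $k-K$ points to contribute any chosen $x$ with $36\leq x\leq36+3\binom K2$. This is possible because $\mu_3(x)=O(n^{1/3})$. By \eqref{sphere},
$$m=U_k-\big(\tbinom K3-1\big)-3g(u)-x.$$
Varying $u$ and $x$ gives the stated range, since $U_k-\binom N2=U_{k-1}$ and $\binom K3=O(n^{3/2})$.
\end{proof}

\begin{proposition}\label{circgap}
Suppose that $n$ points in the plane determine $m'\leq n^{5/2}$ circles, where $n$ is large. Then, for some integer $k$ with $0\leq k\leq20\sqrt n$,
$$U_k-\tfrac34k^2n-O(n^{3/2})\leq m'\leq U_k.$$
\end{proposition}

\begin{proof}
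Lift the set to the sphere. It spans $m\leq m'+\binom n2\leq2n^{5/2}$ planes. Let $\Gamma$ be a circle on the sphere with the largest number $N=n-k$ of points, and call the other $k$ points \emph{outer}.

Suppose that $N\leq n/2$, and project stereographically from any point $p$ of the set. By Beck's theorem, the other points span $\Omega(n^2)$ lines. If $t_i$ of these lines have $i$ points, then Melchior's inequality \cite{melchior} states that $t_2\geq3+\sum_{i\geq4}(i-3)t_i$. So at least half of the lines have at most three points. Thus every $p$ lies on $\Omega(n^2)$ spanned planes with at most four points, and $m=\Omega(n^3)$. This is a contradiction, so $N>n/2$.

Two outer points are coplanar with at most $N/2$ pairs of points on $\Gamma$. As in \cite{ps}, any $k'$ outer points therefore give $m\geq k'\binom N2-\binom{k'}2\frac N2$. This exceeds $2n^{5/2}$ for $k'=\lceil20\sqrt n\rceil$, so $k\leq20\sqrt n$.

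Consider a spanned plane, other than that of $\Gamma$, with $j$ outer points. If it has two points of the set on $\Gamma$, then its term in \eqref{sphere} is $\binom{j+2}3-1\leq\binom j3+3\binom j2$. Otherwise, its term is at most $\binom{j+1}3-1\leq3\binom j3$. Summing gives
$$0\leq U_k-m\leq3\tbinom k3+\tfrac32\tbinom k2N.$$
Finally, each spanned plane through the pole, other than that of $\Gamma$, is determined by an outer point and one further point. Hence $0\leq m-m'\leq kn+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circles}]
We have $U_k\sim kn^2/2$ when $k\geq1$ and $k=o(n)$. The intervals in Proposition~\ref{circexist} overlap, and they cover all integers from $(1/\sqrt6+\varepsilon)n^{5/2}$ to $\frac12\binom n3$. Above this range, blocks on circles give $\binom n3-x$ for every $x\in S_3$, by Lemma~\ref{greedy}. For $x\leq35$, take a planar set with $x$ disjoint collinear triples, no other collinear triple, and no four points on a circle. It determines $\binom n3-x$ circles.

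For the gap, let $k^*=\lfloor(\sqrt{2/3}-\varepsilon)\sqrt n\rfloor$ and apply Proposition~\ref{circgap}. If $k<k^*$, then $m'\leq U_{k^*-1}$. The function $U_k-\frac34k^2n$ is increasing for $k\leq20\sqrt n$. So if $k\geq k^*$, then
$$m'\geq U_{k^*-1}+\tbinom{n-k^*}2-\tfrac34(k^*)^2n-O(n^{3/2})>U_{k^*-1}+1.$$
Thus $U_{k^*-1}+1=(1/\sqrt6-\varepsilon/2+o(1))n^{5/2}$ is not attained.
\end{proof}

\section{Conclusion and remarks}

The constructions in Sections~\ref{seclarge} and~\ref{sechigh} need only an infinite field. The proof of Proposition~\ref{top} applies to every simple matroid, and so does the inequality $m\geq n$, by a theorem of Greene \cite{greene}. Hence Theorem~\ref{high} also lists the possible numbers of hyperplanes of simple matroids of rank $d+1\geq5$ on $n$ elements, for large $n$, and each value is attained over every infinite field. This settles the analogue of Welsh's problem for hyperplanes in that range.

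Over $\R$, duality turns Theorems~\ref{high} and~\ref{three} into descriptions of the possible numbers of vertices in an arrangement of $n$ hyperplanes of $\PP^d$ with no common point. After doubling, the same numbers count the facets of $(d+1)$-dimensional zonotopes with $n$ pairwise nonparallel generators.

We have not estimated how large $n$ must be. In dimension $3$, what remains for large $n$ is the finite task of listing $\mathcal F$. For circles, we have located the last gap asymptotically, but the exact values below it are still open.

\begin{thebibliography}{99}
\bibitem{beck} J. Beck, On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry, \emph{Combinatorica} 3 (1983), 281--297.
\bibitem{dbe} N. G. de Bruijn and P. Erd\H{o}s, On a combinatorial problem, \emph{Indag. Math.} 10 (1948), 421--423.
\bibitem{do} T. Do, Extending Erd\H{o}s--Beck's theorem to higher dimensions, arXiv:1607.00048.
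\bibitem{elliott} P. D. T. A. Elliott, On the number of circles determined by $n$ points, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 181--188.
\bibitem{erdos} P. Erd\H{o}s, On a problem of Gr\"unbaum, \emph{Canad. Math. Bull.} 15 (1972), 23--25.
\bibitem{fw} E. S. T. Fan and T. W. H. Wong, Building matrices with prescribed size and number of invertible submatrices, arXiv preprint, 2014.
\bibitem{goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.
\bibitem{greene} C. Greene, A rank inequality for finite geometric lattices, \emph{J. Combin. Theory} 9 (1970), 357--364.
\bibitem{km} L. M. Kelly and W. O. J. Moser, On the number of ordinary lines determined by $n$ points, \emph{Canad. J. Math.} 10 (1958), 210--219.
\bibitem{lin} A. Lin, M. Makhul, H. Nassajian Mojarrad, J. Schicho, K. Swanepoel and F. de Zeeuw, On sets defining few ordinary circles, \emph{Discrete Comput. Geom.} 59 (2018), 59--87.
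\bibitem{lund} B. Lund, Essential dimension and the flats spanned by a point set, arXiv:1602.08002.
\bibitem{martinov} N. Martinov, Classification of arrangements by the number of their cells, \emph{Discrete Comput. Geom.} 9 (1993), 39--46.
\bibitem{melchior} E. Melchior, \"Uber Vielseite der projektiven Ebene, \emph{Deutsche Math.} 5 (1941), 461--475.
\bibitem{motzkin} T. Motzkin, The lines and planes connecting the points of a finite set, \emph{Trans. Amer. Math. Soc.} 70 (1951), 451--464.
\bibitem{purdy} G. Purdy, Two results about points, lines and planes, \emph{Discrete Math.} 60 (1986), 215--218.
\bibitem{ps} G. B. Purdy and J. W. Smith, Lines, circles, planes and spheres, \emph{Discrete Comput. Geom.} 44 (2010), 860--882.
\bibitem{se} P. Salamon and P. Erd\H{o}s, The solution to a problem of Gr\"unbaum, \emph{Canad. Math. Bull.} 31 (1988), 129--138.
\bibitem{shn} I. N. Shnurnikov, On the number of connected components in complements to arrangements of submanifolds, arXiv:1209.3476; see also arXiv:1501.00964.
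\bibitem{wang} L. Wang, Circles determined by planar point sets, arXiv:2608.19844.
\end{thebibliography}

\end{document}
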